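\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pt}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A Short Proof of Radial Blowup for Fractional NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the blowup theorem of Boulenger, Himmelsbach and Lenzmann for radial solutions of
$$
i\pt_t u=(-\Delta)^s u-|u|^{2\sigma}u, \qquad (t,x)\in\R\times\R^N,
$$
where $N\geq2$ and $1/2<s<1$, from the $L^2$-critical to the energy-critical power.

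Up to an error bounded by the mass, the localized virial identity for $(-\Delta)^s$ turns out to be the classical one, with $\nabla$ replaced by the fractional gradient. This follows from Taylor's formula and Young's inequality in Fourier space. No resolvent representation is needed, and one Gaussian weight serves for all cases.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

This note concerns singularity formation for the focusing fractional NLS
\begin{equation}\tag{fNLS}\label{eq:fNLS}
i\pt_t u=(-\Delta)^s u-|u|^{2\sigma}u,\qquad u(0)=u_0,
\end{equation}
on $[0,T)\times\R^N$, with $N\geq2$, $s\in(1/2,1)$ and $\sigma>0$.

For $s=1$, radial blowup without finite variance goes back to Ogawa and Tsutsumi \cite{OT}. Boulenger, Himmelsbach and Lenzmann \cite{BHL} carried this result over to $s<1$ by writing $(-\Delta)^s$ as an integral of resolvents (Balakrishnan's formula). Their virial identity is also the basis of later blowup results, such as \cite{Di,Fe,GRZ,ND}. Our purpose is to prove their theorem in $\R^N$ by a more elementary route.

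\subsection{Radial Blowup in $\R^N$}
The energy, the mass and the scaling index are
$$
E[f]=\frac12\|(-\Delta)^{s/2}f\|_{L^2}^2-\frac{\|f\|_{L^{2\sigma+2}}^{2\sigma+2}}{2\sigma+2},\qquad M[f]=\|f\|_{L^2}^2,\qquad s_c=\frac N2-\frac s\sigma .
$$
We always assume $0\leq s_c\leq s$. Then $H^{2s}\subset H^1\cap L^{4\sigma+2}$, so a solution $u\in C([0,T);H^{2s})$ lies in $C([0,T);H^1)\cap C^1([0,T);L^2)$. Pairing the equation with $u$ and with $\pt_tu$ shows that $M$ and $E$ are conserved.

For $s_c<s$, the ground state $Q\in H^s$ is the positive optimizer of the Gagliardo--Nirenberg inequality \eqref{eq:GN} that solves $(-\Delta)^sQ+Q=Q^{2\sigma+1}$; see \cite{FLS}. For $s_c=s$, it is a positive Sobolev optimizer $Q\in\dot H^s$ that solves $(-\Delta)^sQ=Q^{2\sigma+1}$; see \cite{Li}. In the latter case, factors with exponent $s-s_c$ are read as $1$.

\begin{theorem}\label{thm:main}
Let $N\geq2$, $s\in(1/2,1)$, $0\leq s_c\leq s$ and $\sigma\leq2s$. Let $u\in C([0,T);H^{2s}(\R^N))$ be a radial solution of \eqref{eq:fNLS} whose datum satisfies either $E[u_0]<0$, or $E[u_0]\geq0$ together with
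\begin{equation}\label{eq:hyp}
\left\{\begin{aligned}
E[u_0]^{s_c}M[u_0]^{s-s_c}&<E[Q]^{s_c}M[Q]^{s-s_c},\\
\|(-\Delta)^{s/2}u_0\|_{L^2}^{s_c}\|u_0\|_{L^2}^{s-s_c}&>\|(-\Delta)^{s/2}Q\|_{L^2}^{s_c}\|Q\|_{L^2}^{s-s_c}.
\end{aligned}\right.
\end{equation}
\begin{itemize}
\item[(i)] {\bf $L^2$-Supercritical Case:} If $s_c>0$, then $T<\infty$.
\item[(ii)] {\bf $L^2$-Critical Case:} If $s_c=0$ and $T=\infty$, there are $c,t_*>0$, depending only on $u_0,s,N$, such that
$$
\|(-\Delta)^{s/2}u(t)\|_{L^2}\geq c\,t^s\quad\text{for all }t\geq t_*.
$$
\end{itemize}
\end{theorem}

\begin{remarks*}{\em
1) This is \cite[Theorem 1]{BHL}, where $\sigma<2s$ is assumed. The endpoint $\sigma=2s$, which can occur only for $N=2$, requires no extra work here.

2) For $s_c=0$, the two lines of \eqref{eq:hyp} contradict each other. So (ii) concerns negative energy only.

3) Nguyen and Dinh \cite{ND} recently showed that $T<\infty$ also in case (ii). They combine the identity of \cite{BHL} with a singular weight and dyadic resolvent estimates. We do not reprove that improvement, nor the separate result of \cite{BHL} on bounded domains.
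}\end{remarks*}

\subsection*{Comments on the Proof of Theorem \ref{thm:main}}
Let $\nabla^s=\nabla(-\Delta)^{(s-1)/2}$ be the Riesz fractional gradient (see, e.\,g., \cite{SS}). We show that the linear flow contributes
\begin{equation}\label{eq:idea}
4s\int_{\R^N}\overline{\nabla^su}\cdot(\nabla^2\phi)\nabla^su\,dx+\cO\big(\|u\|_{L^2}^2\big)
\end{equation}
to the derivative of the virial with weight $\phi$. The main term involves the Hessian of $\phi$ pointwise, as it does for $s=1$, and we can then argue as for a local equation.

In \cite{BHL}, the place of \eqref{eq:idea} is taken by an integral over the functions $(-\Delta+\lambda)^{-1}u$, $\lambda>0$. That formula is justified by a density argument, and its lower order term is estimated by splitting the $\lambda$-integral. The $L^2$-critical case needs a second splitting, resolvent commutators to return to a Sobolev norm, and a specially built cutoff. Here all these steps are replaced by the two pointwise bounds of Lemma \ref{lem:symbol} and one explicit weight. No result of \cite{BHL} is used.

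Several ideas are borrowed. The scheme of the proof is that of \cite{OT,BHL}: localize the virial, control the tail by radial decay, and in the critical case absorb the tail into the kinetic energy left over by the localization. The treatment of \eqref{eq:hyp} is the standard one from \cite{HR,BHL}. In one dimension, symmetric commutator expansions with a remainder controlled by the Fourier transform of the weight are due to Ginibre and Velo \cite{GV}, and \eqref{eq:idea} is a relative of these. Exponential virial weights that are not exactly quadratic near the origin appear in \cite{ND}.

\subsection*{Notation and Conventions}
From now on $\|\cdot\|$ is the $L^2$-norm, $\langle f,h\rangle=\int\overline fh\,dx$, and $P[f]=\int|f|^{2\sigma+2}dx$. The Fourier transform is unitary. The symbol of $\nabla^s$ is $i\,m(\xi)$, where
$$
m(\xi)=|\xi|^{s-1}\xi,\qquad\text{so that}\qquad\|\nabla^sf\|=\|(-\Delta)^{s/2}f\|.
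$$
Constants denoted by $C$, or implicit in $\lesssim$ and $\cO$, depend only on $N,s,\sigma$, and in Section \ref{sec:proof} also on $u_0$. They never depend on $t$ or $R$.

\section{Localized Virial Estimate via the Fractional Gradient}

In this section $u\in C([0,T);H^{2s})$ is any solution of \eqref{eq:fNLS}, radial or not.

\subsection{A General Virial Identity}
For a Schwartz function $a$, put $\widetilde a=(2\pi)^{-N/2}\widehat a$, so that $\widehat{af}=\widetilde a*\widehat f$. For $q\geq0$, set
$$
[a]_q=\int_{\R^N}|k|^q|\widetilde a(k)|\,dk,\qquad\text{and note that}\qquad[a(\cdot/R)]_q=R^{-q}[a]_q.
$$
We write $k=\xi-\eta$ throughout. Young's convolution inequality says that
\begin{equation}\label{eq:Young}
\text{the kernel $|k|^q|\widetilde a(k)|$ defines an operator on $L^2$ of norm at most $[a]_q$.}
\end{equation}
We shall combine this with the following bounds.

\begin{lemma}\label{lem:symbol}
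For $\xi,\eta\in\R^N$, let
$$
b(\xi,\eta)=\big(|\xi|^2-|\eta|^2\big)\big(|\xi|^{2s}-|\eta|^{2s}\big)-4s\,\big(k\cdot m(\xi)\big)\big(k\cdot m(\eta)\big).
$$
Then $|m(\xi)-m(\eta)|\lesssim|k|^s$ and $|b(\xi,\eta)|\lesssim|k|^{2+2s}$.
\end{lemma}

\begin{proof}
Write $\xi=\zeta+k/2$ and $\eta=\zeta-k/2$. If $|k|\geq|\zeta|$, then $|\xi|,|\eta|\leq\frac32|k|$ and both bounds are clear. Otherwise, by homogeneity, we may assume $|k|\leq|\zeta|=1$. On this compact set $|\xi|,|\eta|\geq1/2$, so all functions involved are smooth. In particular, $|m(\xi)-m(\eta)|\lesssim|k|\leq|k|^s$. Moreover,
$$
|\xi|^2-|\eta|^2=2k\cdot\zeta,\qquad|\xi|^{2s}-|\eta|^{2s}=2s\,k\cdot\zeta+\cO(|k|^2),
$$
while $k\cdot m(\xi)$ and $k\cdot m(\eta)$ both equal $k\cdot\zeta+\cO(|k|^2)$. Hence $b=\cO(|k|^3)$. But $b$ is symmetric in $\xi$ and $\eta$, that is, even in $k$. Its Taylor expansion in $k$ therefore has no cubic terms, and $|b|\lesssim|k|^4\leq|k|^{2+2s}$.
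\end{proof}

For a real, even Schwartz function $\phi$, the localized virial of $f\in H^1$ is
$$
\MM_\phi[f]=2\Im\int_{\R^N}\overline f\,\nabla\phi\cdot\nabla f\,dx .
$$

\begin{lemma}\label{lem:virial}
For $f\in H^1$ we have
\begin{equation}\label{eq:size}
|\MM_\phi[f]|\leq[\phi]_2\|f\|^2+2[\phi]_1\|f\|^{2-1/s}\|\nabla^sf\|^{1/s}.
\end{equation}
The function $t\mapsto\MM_\phi[u(t)]$ is of class $C^1$, and
\begin{equation}\label{eq:virial}
\begin{aligned}
\frac d{dt}\MM_\phi[u]={}&4s\int_{\R^N}\overline{\nabla^su}\cdot(\nabla^2\phi)\nabla^su\,dx-\frac{2\sigma}{\sigma+1}\int_{\R^N}(\Delta\phi)|u|^{2\sigma+2}dx\\
&+\cO\big([\phi]_{2+2s}\|u\|^2\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The operator $A=[\Delta,\phi]=2\nabla\phi\cdot\nabla+\Delta\phi$ is skew-symmetric and bounded from $H^1$ to $L^2$. It satisfies
\begin{equation}\label{eq:A}
\MM_\phi[f]=\Im\langle f,Af\rangle,\qquad\widehat{Af}(\xi)=-\int\widetilde\phi(k)\big(|\xi|^2-|\eta|^2\big)\widehat f(\eta)\,d\eta .
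\end{equation}

{\bf Step 1 (Size).} We have
\begin{equation}\label{eq:diff}
\big||\xi|^2-|\eta|^2\big|\leq|k|^2+2|k|\min\{|\xi|,|\eta|\}\leq|k|^2+2|k|\,|\xi|^{1/2}|\eta|^{1/2}.
\end{equation}
So \eqref{eq:A} and \eqref{eq:Young} give $|\MM_\phi[f]|\leq[\phi]_2\|f\|^2+2[\phi]_1\int|\xi||\widehat f|^2d\xi$. H\"older's inequality yields \eqref{eq:size}.

{\bf Step 2 (Derivative).} Skew-symmetry gives $\MM_\phi[f]-\MM_\phi[h]=\Im\langle f-h,A(f+h)\rangle$. Since $u\in C([0,T);H^1)\cap C^1([0,T);L^2)$, the virial is $C^1$ in time, with
$$
\frac d{dt}\MM_\phi[u]=2\Im\langle\pt_tu,Au\rangle=2\Re\langle(-\Delta)^su,Au\rangle-2\Re\langle|u|^{2\sigma}u,Au\rangle .
$$
We have $2\Re(|u|^{2\sigma}\overline u\,\nabla u)=\frac1{\sigma+1}\nabla|u|^{2\sigma+2}\in L^1$. An integration by parts thus turns the last term into the nonlinear term of \eqref{eq:virial}.

For the dispersive term, we insert \eqref{eq:A}, add the complex conjugate, and exchange $\xi$ and $\eta$ in the latter. As $\widetilde\phi$ is real and even, this gives
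$$
2\Re\langle(-\Delta)^su,Au\rangle=-\iint\widetilde\phi(k)\big(|\xi|^2-|\eta|^2\big)\big(|\xi|^{2s}-|\eta|^{2s}\big)\overline{\widehat u(\xi)}\,\widehat u(\eta)\,d\xi\,d\eta .
$$
All integrals converge absolutely, by \eqref{eq:Young}, \eqref{eq:diff} and $u\in H^{2s}\subset H^1$. On the other hand, $\widetilde{\pt_j\pt_l\phi}=-k_jk_l\widetilde\phi$, so that
$$
\int\overline{\nabla^su}\cdot(\nabla^2\phi)\nabla^su\,dx=-\iint\widetilde\phi(k)\big(k\cdot m(\xi)\big)\big(k\cdot m(\eta)\big)\overline{\widehat u(\xi)}\,\widehat u(\eta)\,d\xi\,d\eta .
$$
The first expression minus $4s$ times the second has the kernel $-\widetilde\phi(k)b(\xi,\eta)$. By Lemma \ref{lem:symbol} and \eqref{eq:Young}, this difference is $\cO([\phi]_{2+2s}\|u\|^2)$.
\end{proof}

\subsection{Virial Estimate with a Gaussian Weight}
For $R>0$, we set
$$
g=e^{-|x|^2/R^2},\qquad\chi=1-g,\qquad\phi=R^2\big(\tfrac14g^2-g\big),
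$$
and we write $\MM_R=\MM_\phi$. The weight is chosen so that $\nabla\phi=(1-\chi^2)x$. Note that
\begin{equation}\label{eq:chi}
0\leq\chi\leq\min\{1,|x|^2/R^2\}\leq(|x|/R)^s .
\end{equation}

\begin{lemma}\label{lem:gauss}
For all $R>0$ and $t\in[0,T)$,
\begin{equation}\label{eq:main}
\begin{aligned}
\frac d{dt}\MM_R[u]\leq{}&4\sigma\big(NE[u_0]-s_c\|\nabla^su\|^2\big)-4s\|\chi\nabla^su\|^2\\
&+2(N+4)\int_{\R^N}\chi^2|u|^{2\sigma+2}dx+CR^{-2s}\|u_0\|^2 .
\end{aligned}
\end{equation}
In addition, every $f\in H^s$ satisfies
\begin{equation}\label{eq:comm}
\|\nabla^s(\chi f)\|\leq\|\chi\nabla^sf\|+CR^{-s}\|f\| .
\end{equation}
\end{lemma}

\begin{proof}
We compute $\nabla^2\phi=(1-\chi^2)I-4R^{-2}\chi g\,x\otimes x$. The inequality $\tau e^{-\tau}\leq1-e^{-\tau}$ gives $R^{-2}|x|^2g\leq\chi$. Hence
$$
\nabla^2\phi\leq(1-\chi^2)I,\qquad\Delta\phi\geq N-(N+4)\chi^2 .
$$
By scaling, $[\phi]_{2+2s}=CR^{-2s}$. We insert these facts into \eqref{eq:virial} and obtain \eqref{eq:main} from the conservation laws and the identity
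$$
4s\|\nabla^su\|^2-\frac{2\sigma N}{\sigma+1}P[u]=4\sigma\big(NE[u]-s_c\|\nabla^su\|^2\big).
$$

Next, $\nabla^s(\chi f)-\chi\nabla^sf=g\nabla^sf-\nabla^s(gf)$ has the Fourier transform
$$
i\int\widetilde g(k)\big(m(\eta)-m(\xi)\big)\widehat f(\eta)\,d\eta .
$$
By Lemma \ref{lem:symbol} and \eqref{eq:Young}, its norm is $\lesssim[g]_s\|f\|\lesssim R^{-s}\|f\|$. This proves \eqref{eq:comm}.
\end{proof}

\section{Radial Blowup: Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $u$ be as in the theorem; in particular $u_0\neq0$. We abbreviate $E=E[u_0]$, $y(t)=\|\nabla^su(t)\|$ and $\MM(t)=\MM_R[u(t)]$. By \eqref{eq:size} and conservation of mass,
\begin{equation}\label{eq:My}
|\MM(t)|\lesssim1+R\,y(t)^{1/s}.
\end{equation}
Symmetry enters only through the radial decay bounds recalled in Lemma \ref{lem:radial}.

\subsection{Proof of Theorem \ref{thm:main}, Case (i)}
Define $y_*>0$ by
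$$
y_*^{s_c}\|u_0\|^{s-s_c}=\|\nabla^sQ\|^{s_c}\|Q\|^{s-s_c}.
$$
By Proposition \ref{prop:Q}, $y(t)\leq y_*$ implies $NE\geq s_cy(t)^2$. If $E<0$, this never happens. If $E\geq0$, the same proposition shows that \eqref{eq:hyp} means $NE<s_cy_*^2$ and $y(0)>y_*$. Then the continuous function $y$ cannot take the value $y_*$. In both cases, we have $NE<s_cy_*^2$ and $y>y_*$ on $[0,T)$. Consequently,
$$
4\sigma(NE-s_cy^2)\leq-2\delta y^2,\qquad\text{where}\quad\delta=2\sigma\big(s_c-N\max\{E,0\}/y_*^2\big)>0 .
$$

For $|x|\leq\sqrt R$, we have $\chi\leq1/R$ by \eqref{eq:chi}. For $|x|\geq\sqrt R$, we apply \eqref{eq:rad1}. Since $P[u]=(\sigma+1)(y^2-2E)$, we find
$$
\int\chi^2|u|^{2\sigma+2}dx\leq R^{-2}P[u]+\|u\|^2\|u\|_{L^\infty(|x|\geq\sqrt R)}^{2\sigma}\lesssim R^{-2}(y^2+1)+R^{-\sigma(N-1)/2}y^{\sigma/s}.
$$
Now $y>y_*$ and $\sigma\leq2s$ imply $1+y^{\sigma/s}\lesssim y^2$. We may therefore fix $R$ so large that the second line of \eqref{eq:main} is at most $\delta y^2$ for all $t$. Using \eqref{eq:My} and $y>y_*$ once more, we obtain a constant $c>0$ with
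$$
\MM'\leq-\delta y^2\leq-c\,(1+|\MM|)^{2s}\quad\text{on }[0,T).
$$
Separating variables gives $cT\leq\int_\R(1+|z|)^{-2s}dz$, which is finite because $2s>1$. \hfill$\qed$

\subsection{Proof of Theorem \ref{thm:main}, Case (ii)}
Here $E<0$ and $\sigma=2s/N<1$, so that $\sigma(N-2s)=2s(1-\sigma)$. We apply \eqref{eq:chi} to $\chi$ and \eqref{eq:rad2} to the radial function $\chi u$. The powers of $|x|$ cancel, and we get
$$
\chi^2|u|^{2\sigma}=\chi^{2(1-\sigma)}|\chi u|^{2\sigma}\lesssim R^{-2s(1-\sigma)}\|\nabla^s(\chi u)\|^{2\sigma}.
$$
We multiply by $|u|^2$, integrate, and use \eqref{eq:comm} and Young's inequality for products:
\begin{align*}
2(N+4)\int\chi^2|u|^{2\sigma+2}dx&\leq C\big(R^{-2s}\big)^{1-\sigma}\big(\|\chi\nabla^su\|^2+R^{-2s}\big)^\sigma\\
&\leq4s\|\chi\nabla^su\|^2+CR^{-2s}.
\end{align*}
Thus \eqref{eq:main} becomes $\MM'\leq8sE+CR^{-2s}$. We fix $R=R(u_0,s,N)$ so large that $\MM'\leq4sE$. If $T=\infty$, then \eqref{eq:My} gives
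$$
4s|E|\,t\leq\MM(0)-\MM(t)\lesssim1+R\,y(0)^{1/s}+R\,y(t)^{1/s}\quad\text{for all }t\geq0 .
$$
Hence $y(t)\geq c\,t^s$ for $t\geq t_*$, with $c,t_*>0$ depending only on $u_0,s,N$. \hfill$\qed$

\appendix

\section{Radial Decay}

The following inequalities of Strauss type are known; see \cite{CO}. We include a proof for completeness.

\begin{lemma}\label{lem:radial}
If $f\in H^s(\R^N)$ is radial, then for almost every $x$,
\begin{align}
|x|^{N-1}|f(x)|^2&\lesssim\|f\|^{2-1/s}\|\nabla^sf\|^{1/s},\label{eq:rad1}\\
|x|^{N-2s}|f(x)|^2&\lesssim\|\nabla^sf\|^2.\label{eq:rad2}
\end{align}
\end{lemma}

\begin{proof}
By density and scaling, we may assume that $f\neq0$ is a Schwartz function and $|x|=1$. We average the Fourier inversion formula over the unit sphere and use the classical bound $|\int_{S^{N-1}}e^{i\omega\cdot\xi}d\omega|\lesssim(1+|\xi|)^{-(N-1)/2}$; see \cite[Chapter VIII]{St}. For any $\lambda\geq0$, the Cauchy--Schwarz inequality then gives
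$$
|f(x)|^2\lesssim\big(\lambda^{2s}\|f\|^2+\|\nabla^sf\|^2\big)\int_{\R^N}\frac{(1+|\xi|)^{1-N}}{\lambda^{2s}+|\xi|^{2s}}\,d\xi .
$$
For $\lambda=0$, the integral is finite because $1<2s<N$, which proves \eqref{eq:rad2}. For $\lambda>0$, it is $\lesssim\int_0^\infty(\lambda^{2s}+r^{2s})^{-1}dr=C\lambda^{1-2s}$. The choice $\lambda^s=\|\nabla^sf\|/\|f\|$ proves \eqref{eq:rad1}.
\end{proof}

\section{Ground States}

Let $0<s_c\leq s$, and put $p=\sigma N/s$ and $W[f]=\|\nabla^sf\|^{s_c}\|f\|^{s-s_c}$. By definition, $Q$ gives equality in the sharp inequality
\begin{equation}\label{eq:GN}
P[f]\leq C_*\|\nabla^sf\|^p\|f\|^{2\sigma+2-p}=C_*\|\nabla^sf\|^2\,W[f]^{2\sigma/s}.
\end{equation}
For $s_c=s$, we have $p=2\sigma+2$, and this is Sobolev's inequality. We need the following standard consequence.

\begin{prop}\label{prop:Q}
We have $NE[Q]=s_c\|\nabla^sQ\|^2$. If $f\in H^s$ and $W[f]\leq W[Q]$, then $NE[f]\geq s_c\|\nabla^sf\|^2$.
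\end{prop}

\begin{proof}
Since $s_c/N=1/2-1/p$, the first claim is equivalent to
\begin{equation}\label{eq:Poh}
(2\sigma+2)\|\nabla^sQ\|^2=p\,P[Q].
\end{equation}
For $s_c=s$, this follows by testing the equation of $Q$ with $Q$. For $s_c<s$, the Euler--Lagrange equation of \eqref{eq:GN} reads
$$
\frac{2\sigma+2}{P[Q]}\,Q^{2\sigma+1}=\frac p{\|\nabla^sQ\|^2}\,(-\Delta)^sQ+\frac{2\sigma+2-p}{\|Q\|^2}\,Q .
$$
We substitute $Q^{2\sigma+1}=(-\Delta)^sQ+Q$. The functions $|\xi|^{2s}\widehat Q$ and $\widehat Q$ are linearly independent, so comparing the coefficients of $(-\Delta)^sQ$ gives \eqref{eq:Poh}.

If $f\neq0$ and $W[f]\leq W[Q]$, then \eqref{eq:GN} yields $P[f]/\|\nabla^sf\|^2\leq P[Q]/\|\nabla^sQ\|^2$. Therefore $E[f]/\|\nabla^sf\|^2\geq E[Q]/\|\nabla^sQ\|^2=s_c/N$.
\end{proof}

\end{document}
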